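\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\nflex}{\mathrm{nf}_{\mathrm{lex}}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title[Periodic solutions of quadratic equations]{Periodic solutions of quadratic equations\\ in graph products of groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F70; Secondary 20E08, 68Q45}

\begin{abstract}
Since Makanin's work on word equations, large powers inside a solution have been known to produce infinitely many solutions. In 2026, Diekert, Natterer, and Thumm proved a converse for quadratic equations over groups. They assume that the group has a suitable normal form and that each element has finitely many square roots, and they show that these hypotheses pass to graph products.

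We give short proofs of both theorems, including recognizable constraints. Their analysis of automata and regular languages is replaced by one application of the pigeonhole principle. An identity from the Klein bottle group shows, in addition, that the theorem on equations needs no hypothesis on square roots, and that two solutions already force an unbounded exponent of periodicity.
\end{abstract}

\maketitle

\section{Introduction}

This section states the results and compares the proofs with earlier ones. The terms used here are defined in the later sections.

\subsection{From Word Equations to Graph Products}

The exponent of periodicity $\exp(w)$ measures the highest power that occurs as a factor of a word $w$. It is one of the tools in Makanin's decision procedure for word equations~\cite{Mak}: a solution of very large exponent can be pumped to give infinitely many others. It is natural to ask whether, conversely, every infinite solution set has unbounded exponent.

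Diekert, Natterer, and Thumm~\cite{DNT} study this question for quadratic equations over a finitely generated group $G$, whose elements are written as words by a normal form $\nf$. Their family $\cG$ consists of the triples $[G,\pi,\nf]$ for which
\begin{enumerate}
\item $G$ is torsion free, and each element of $G$ has finitely many square roots;
\item $\pi:\Gamma^*\to G$ is an epimorphism, $\Gamma$ is finite, and $\nf$ is a section of $\pi$;
\item $\nf$ is \emph{admissible}: $\exp(\nf(up^*v))=\infty$ whenever $u,p,v\in G$ and $p\neq1$.
\end{enumerate}
They prove that $\cG$ is closed under graph products, and that over a member of $\cG$ every quadratic system with infinitely many solutions has solutions of unbounded exponent. They credit the case of free groups to an unpublished proof by Laboureix, which followed an outline by Kharlampovich. We know of no proof of the general theorems other than that of~\cite{DNT}.

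\subsection{The Main Results}

The first theorem is the closure property from \cite[Sec.~1.2]{DNT}, for the same normal form.

\begin{thm}\label{thm:A}
Let $\G$ be a graph product of finitely many groups $G_i$ with normal forms $\nf_i$, and let $(\pi,\nf_\G)$ be the associated pair from Section~\ref{sec:nf}. If every $\nf_i$ is admissible, then so is $\nf_\G$. If every $[G_i,\pi_i,\nf_i]$ lies in $\cG$, then so does $[\G,\pi,\nf_\G]$.
\end{thm}

The second contains the theorem on equations from \cite[Secs.~1.2 and~6]{DNT}. It makes no assumption on square roots, and it asks for two solutions instead of infinitely many.

\begin{thm}\label{thm:B}
Let $G$ be a group with an admissible normal form $\nf$, and let $\cS$ be a finite quadratic system of equations over $G$ with recognizable constraints. If $\cS$ has at least two solutions, then some variable $X$ satisfies
\[
\exp\bigl(\nf(\{\sigma(X)\mid \sigma \text{ solves } \cS\})\bigr)=\infty .
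\]
\end{thm}

\begin{cor}\label{cor:C}
The conclusion of Theorem~\ref{thm:B} holds for $\nf_\G$ in every graph product $\G$ of finitely many groups with admissible normal forms.
\end{cor}

Two observations shorten the proofs. The first concerns the lexicographical normal form of a trace $xq^my$. In \cite[Secs.~3 and~4]{DNT} it is studied through a product of two automata and a characterization of the periodically perfect regular languages. That characterization rests on the Defect Theorem, the Thue--Morse word, and a lemma on codes. However, the normal form is the output of a \emph{deterministic} procedure, and for $m$ steps this procedure has only boundedly many configurations. So it enters a cycle, and its output contains a high power (Lemma~\ref{lem:greedy}).

The second observation is that two square roots $x$ and $xp$ of one element yield the square roots $xp^n$ for all $n$ (Lemma~\ref{lem:klein}). This settles the only case in which the argument of \cite[Sec.~6]{DNT} needs finiteness of square roots. It also turns condition~(1) into uniqueness of square roots, which is easy to lift using a tree. Torsion freeness needs no separate proof, as it follows from admissibility.

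Several ingredients come from earlier work. The division into two cases in Theorem~\ref{thm:adm} follows~\cite{DNT}, where finitely many states also record what remains of a trace. The elimination, the twist, and the change of variables in Theorem~\ref{thm:line} are likewise used there, and they are classical tools for quadratic equations; see~\cite{CE}. Projecting a trace to dependent pairs is a standard device~\cite{Dub}, related to the pilings of Crisp, Godelle, and Wiest~\cite{CGW}. Normal forms of powers of suitably chosen elements are computed in \cite{CGW,LSW}. Berlai and Ferov \cite[Thm.~6.5]{BF} showed that uniqueness of roots of all orders passes to graph products. Theorem~\ref{thm:roots} is the analogue for square roots alone, and like them we use amalgams over retracts.

The proofs use no result of~\cite{DNT}. Beyond elementary facts on traces, they rely only on Green's normal form theorem and on the Bass--Serre tree of an amalgam.\footnote{Some auxiliary statements of~\cite{DNT} are formulated for monoids. The main theorems concern groups, and we treat groups only.}

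\section{Preliminaries}

\subsection{The Exponent of Periodicity}

For a word $w$, let $\exp(w)$ be the largest $e\in\N$ such that $r^e$ is a factor of $w$ for some nonempty word $r$. For a set $L$ of words, put $\exp(L)=\sup_{w\in L}\exp(w)$. In a group, $up^*v$ stands for $\{up^nv\mid n\in\N\}$.

\begin{defi}
Let $\pi:\Gamma^*\to G$ be an epimorphism onto a group, with $\Gamma$ finite. A \emph{normal form} is a map $\nf:G\to\Gamma^*$ with $\pi\circ\nf=\mathrm{id}_G$. It is \emph{admissible} if $\exp(\nf(up^*v))=\infty$ for all $u,p,v\in G$ with $p\ne1$.
\end{defi}

A finite set of words has finite exponent. Hence a group with an admissible normal form is torsion free.\footnote{In \cite[Sec.~3]{DNT} the condition is imposed only when $up^*v$ is infinite, and torsion freeness is assumed separately. For torsion-free groups the two definitions agree.}

\subsection{Square Roots}

A group has \emph{unique square roots} if $x^2=y^2$ implies $x=y$. The following computation is the classical passage between the two presentations of the Klein bottle group.

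\begin{lem}\label{lem:klein}
In any group, $(xp)^2=x^2$ holds if and only if $xpx^{-1}=p^{-1}$. In that case $(xp^n)^2=x^2$ for all $n\in\Z$. In particular, a torsion-free group in which each element has finitely many square roots has unique square roots.
\end{lem}

\begin{proof}
Both equations are equivalent to $pxp=x$, and the second one passes from $p$ to its powers. If $p\neq1$ and the group is torsion free, then the $xp^n$ are pairwise distinct.
\end{proof}

\section{Free Partially Commutative Monoids}\label{sec:traces}

Fix a finite graph $(J,I)$, where $I\subseteq J\times J$ is symmetric and irreflexive. Its vertices are called \emph{colors}. Let $\Sigma$ be a linearly ordered alphabet, possibly infinite, in which each letter has a color. Two letters are \emph{independent} if their colors are adjacent. We write $w\sim w'$ if $w'$ arises from $w$ by repeatedly exchanging neighboring independent letters. The classes of $\sim$ are the \emph{traces}; see~\cite{DR}.

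An occurrence of a letter in $w$ is \emph{minimal} if it is independent of all earlier occurrences, and \emph{maximal} if it is independent of all later ones. We have $w\sim aw'$ precisely when $a$ has a minimal occurrence in $w$ whose deletion leaves a word equivalent to $w'$. Therefore the lexicographically first word $\nflex(w)$ in the class of $w$ is computed by the following \emph{greedy procedure}: output the least minimal letter, delete it, and repeat.

\begin{lem}\label{lem:greedy}
Let $x,q,y\in\Sigma^*$ with $q\neq1$ and $|xqy|\le K$, and put $C=(K+1)^{|J|^2}$. Then
\[
\exp(\nflex(xq^my))\ \ge\ \lfloor m/C\rfloor-1\qquad\text{for all } m\in\N.
\]
\end{lem}

\begin{proof}
We may assume $m\ge C$. For each set $\{i,j\}$ of colors with $(i,j)\notin I$, including the case $i=j$, form a \emph{pile} $P_{ij}$ by erasing from $xq^my$ all letters whose color is neither $i$ nor $j$. A letter $a$ of color $i$ is minimal if and only if every pile $P_{ij}$ involving $i$ begins with $a$. Deleting it removes the first letter of these piles and leaves the others unchanged. So the greedy procedure runs deterministically on the family of piles. Each step inspects only first letters and removes at most one letter from each pile.

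A pile has the form $x'(q')^my'$, where $x',q',y'$ are the projections of $x,q,y$. Whenever $q'\ne1$, replace it by the infinite word $x'q'q'q'\cdots$. Its first $m$ letters stay the same, and hence so do the first $m$ steps of the procedure. Now each pile has at most $K+1$ distinct suffixes, so at most $C$ families of piles can occur. Thus the families after $s$ and after $t$ steps coincide for some $0\le s<t\le C$. By determinism, the output of the steps $s+1,\dots,m$ has period $t-s\le C$, and its length is at least $m-C$.
\end{proof}

\section{Graph Products}

\subsection{Reduced Words}

Let $(G_i)_{i\in J}$ be groups. Their \emph{graph product} $\G$ is the quotient of their free product in which $G_i$ and $G_j$ commute for all $(i,j)\in I$. For $T\subseteq J$, let $\G_T$ be the subgroup generated by the $G_i$ with $i\in T$. Killing the other $G_j$ defines a retraction $\rho_T:\G\to\G_T$, and $\G_T$ is the graph product over the subgraph induced by $T$. We write $\rho_i$ for $\rho_{\{i\}}$. Put $\lk(i)=\{j\mid (i,j)\in I\}$ and $\st(i)=\lk(i)\cup\{i\}$. The defining presentation gives
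\begin{equation}\label{eq:split}
\G_{\st(i)}=G_i\times \G_{\lk(i)}
\qquad\text{and}\qquad
\G=\G_{J\setminus\{i\}}*_{\G_{\lk(i)}}\G_{\st(i)} .
\end{equation}

From now on $\Sigma$ is the disjoint union of the sets $G_i\setminus\{1\}$, colored by $i$. A \emph{mergeable pair} in a word over $\Sigma$ consists of two occurrences of the same color $i$ such that all letters between them have colors in $\lk(i)$. Such a pair can be brought together and multiplied in $G_i$, which shortens the word and introduces no new color. A word without a mergeable pair is \emph{reduced}.

Green's normal form theorem \cite[Thm.~3.9]{Gre} states that each $g\in\G$ is represented by a reduced word, and that this word is unique up to $\sim$. The reduced words for $g$ are thus its shortest representatives, and we denote their length by $|g|$.

\subsection{Normal Forms}\label{sec:nf}

Suppose that each $G_i$ has a normal form $\nf_i$ with respect to $\pi_i:\Gamma_i^*\to G_i$. Let $\Gamma$ be the disjoint union of the $\Gamma_i$, colored by $i$, and let $\pi:\Gamma^*\to\G$ extend the $\pi_i$. Define a homomorphism $\varphi:\Sigma^*\to\Gamma^*$ by $\varphi(a)=\nf_i(a)$ for $a\in G_i\setminus\{1\}$. It erases no letter, so $\exp(\varphi(w))\ge\exp(w)$. Given any linear order on $\Sigma$, we set
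\begin{equation}\label{eq:nf}
\nf_\G(g)=\varphi(\nflex(w)),\qquad\text{where $w$ is a reduced word for $g$.}
\end{equation}

In \cite[Sec.~5.2]{DNT} the two maps are applied in the opposite order, using an order on $\Gamma$ that compares colors first. The next lemma shows that this is an instance of~\eqref{eq:nf}.

\begin{lem}\label{lem:same}
Let $\Gamma$ be linearly ordered. Assume that this order compares colors first, or that each $\varphi(a)$ is a power of a single letter. Order the $a\in\Sigma$ by the first letter of $\varphi(a)$, breaking ties arbitrarily. Then $\nflex(\varphi(w))=\varphi(\nflex(w))$ for all $w\in\Sigma^*$.
\end{lem}

\begin{proof}
The minimal letters of $\varphi(w)$ are the first letters of the $\varphi(a)$ with $a$ minimal in $w$. So the greedy procedure starts with the first letter of $\varphi(a)$ for the least such $a$. Until $\varphi(a)$ is used up, its next letter is minimal and the other minimal letters do not change. Under either assumption this next letter is again the least. Hence all of $\varphi(a)$ is output first, and induction on $|w|$ applies.
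\end{proof}

\begin{thm}\label{thm:adm}
If all $\nf_i$ are admissible, then so is the normal form \eqref{eq:nf}, for every linear order on $\Sigma$.
\end{thm}

\begin{proof}
Let $u,p,v\in\G$ with $p\ne1$. Since $up^nv=(ug)(g^{-1}pg)^n(g^{-1}v)$, we may assume that $p$ is shortest in its conjugacy class. We identify $p$ with a reduced word.

\smallskip\noindent\emph{Case 1: the word $pp$ is reduced.}
A mergeable pair consists of consecutive occurrences of one color, so in $p^n$ it would lie within two neighboring copies of $p$. Hence every $p^n$ is reduced.

Multiply a reduced word on the left by a letter $b$ of color $i$. If the word has a minimal letter $a$ of color $i$, replace $a$ by the product $ba$, or delete it if $ba=1$. Otherwise put $b$ in front. The result is reduced, and the only old letter that may have changed is the first one of color $i$. In a word $xp^my$ with $m\geq1$, that letter lies in $x$, in the first copy of $p$, or in $y$. So the result has the form $x'p^{m-1}y'$ with $|x'y'|\le|xy|+|p|+1$. The same holds for multiplication on the right.

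Put $\ell=|u|+|v|$. For $n\ge\ell$ it follows that $up^nv$ has a reduced word $xp^{n-\ell}y$ with $|xy|\le\ell(|p|+1)$. The words $x$ and $y$ may depend on $n$, but this bound does not. By Lemma~\ref{lem:greedy}, $\exp(\nf_\G(up^nv))$ tends to infinity.

\smallskip\noindent\emph{Case 2: the word $pp$ is not reduced.}
Then $p$ has a minimal letter $a$ and a maximal letter $b$ of the same color $i$. If these were different occurrences, then $p\sim arb$ for some $r$, and the conjugate $r(ba)$ would be shorter than $p$. So they are the same occurrence, and all other letters of $p$ have colors in $\lk(i)$. Thus $p$ lies in $H=\G_{\st(i)}$, and $\rho_i(p)=a\ne1$.

Write $u=u_0s$ and $v=tv_0$ with $s,t\in H$, where $u_0$ is shortest in $uH$ and $v_0$ is shortest in $Hv$. As reduced words, $u_0$ has no maximal letter and $v_0$ has no minimal letter with color in $\st(i)$. The $G_i$-component of $sp^nt\in H$ is
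\[
a_n=\rho_i(s)\,a^n\,\rho_i(t).
\]
As $G_i$ is torsion free, $a_n=1$ for at most one $n$, which we discard. By~\eqref{eq:split}, the element $sp^nt$ then has a reduced word $z_n$ that contains the letter $a_n$ and uses only colors in $\st(i)$.

We claim that $u_0z_nv_0$ is reduced. A mergeable pair cannot lie within one of the three factors, so by symmetry we may assume that it starts in $u_0$ and ends outside $u_0$. Its first letter is then maximal in $u_0$. Its color lies in $\st(i)$, because either its second letter lies in $z_n$ or the pair encloses $a_n$. This contradicts the choice of $u_0$.

Consequently $\nf_i(a_n)$ is a factor of $\nf_\G(up^nv)$. The exponents of the words $\nf_i(a_n)$ are unbounded because $\nf_i$ is admissible.
\end{proof}

\begin{rem}
If $\exp(\nf_i(up^nv))\to\infty$ for all $i$ and all $u,p,v\in G_i$ with $p\neq1$, then the proof gives the same limit in $\G$. So it also lifts the \emph{perfect} admissibility of~\cite{DNT} for torsion-free groups.\hspace*{\fill}$\diamond$
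\end{rem}

\subsection{Lifting Unique Square Roots}

This subsection is needed only for the last sentence of Theorem~\ref{thm:A}. We use two facts from \cite[I.4.1 and I.6.4]{Ser}. First, an amalgam $A*_CB$ acts on a tree without inversions and transitively on unoriented edges, and there is a \emph{base edge} with stabilizer $C$ whose endpoints have stabilizers $A$ and $B$. Second, an element that fixes no vertex has a unique invariant line, on which it acts as a nontrivial translation.

\begin{thm}\label{thm:roots}
If all $G_i$ have unique square roots, then so does $\G$.
\end{thm}

\begin{proof}
We use induction on $|J|$, the case $|J|\le1$ being trivial. Fix $i\in J$. If $\st(i)=J$, then $\G$ is a direct product of two smaller graph products, and we are done. Otherwise write~\eqref{eq:split} as $\G=A*_CB$. The subgroups $A$, $B$, $C$ are retracts of $\G$, and $A$ and $B$ have unique square roots by induction. Suppose that $(xp)^2=x^2$. We must show $p=1$, and we are free to conjugate $x$ and $p$ simultaneously.

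If $p$ fixes a vertex, we may assume that $p$ lies in $A$ or in $B$. The retraction $\rho$ onto that subgroup gives $(\rho(x)p)^2=\rho(x)^2$, and hence $p=1$.

Suppose that $p$ fixes no vertex. We have $xpx^{-1}=p^{-1}$ by Lemma~\ref{lem:klein}, so $x$ preserves the invariant line of $p$ and acts on it as a reflection. As there are no inversions, $x$ fixes a vertex and exchanges two edges at that vertex. We may assume that one of them is the base edge. Then $x\in A\cup B$ and $x^2\in C$, but $x\notin C$. The retraction $\rho$ onto $C$ gives $\rho(x)^2=x^2$, an equation in $A$ or in $B$. Hence $x=\rho(x)\in C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first assertion is Theorem~\ref{thm:adm}, and it implies that $\G$ is torsion free. If the given triples lie in $\cG$, then each $G_i$ has unique square roots by Lemma~\ref{lem:klein}. So does $\G$, by Theorem~\ref{thm:roots}.
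\end{proof}

\section{Quadratic Equations}

An \emph{equation} over a group $G$ is a word in elements of $G$, finitely many variables, and their inverses. A \emph{solution} of a system of equations assigns to each variable an element of $G$ so that every equation evaluates to $1$. A finite system is \emph{quadratic} if each variable occurs at most twice in total, counting both signs. A \emph{recognizable constraint} restricts each variable to a union of cosets of a normal subgroup $N$ of finite index. By taking intersections, we may use the same $N$ for all variables.

We write $\sigma\equiv\sigma'$ if $\sigma(X)N=\sigma'(X)N$ for every variable $X$. Congruent assignments satisfy the same constraints, so constraints need not appear in the next statement.

\begin{thm}\label{thm:line}
Let $G$ be torsion free, and let $N$ be a normal subgroup of finite index. Let $\sigma\neq\tau$ be solutions of a quadratic system over $G$. Then there are a variable $Z$, an element $p\in N\setminus\{1\}$, and solutions $\sigma_n\equiv\sigma$ with $\sigma_n(Z)=\sigma(Z)p^n$ for all $n\in\Z$.
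\end{thm}

\begin{proof}
Note that $G\ne1$, and that every nontrivial element has a power in $N\setminus\{1\}$. We may invert and cyclically permute equations. We may also replace a variable by its inverse, since $p^ng=g(g^{-1}pg)^n$ and $N$ is normal. We use induction on the number of variables, which is positive because $\sigma\ne\tau$.

Suppose that a variable $Y$ occurs exactly once in some equation, which we write as $Y^{-1}U$. Delete this equation and substitute $U$ for the other occurrence of $Y$, if there is one. The new system is quadratic and has one variable less. Its solutions extend uniquely to solutions of the old system, every old solution arises in this way, and congruent solutions have congruent extensions. So we are done by induction.

Hence we may assume that each variable either does not occur, or occurs twice in one equation and nowhere else. Choose $X$ with $\sigma(X)\ne\tau(X)$. If $X$ does not occur, take $Z=X$ and any $p\in N\setminus\{1\}$. Otherwise let $W$ be the equation containing $X$. We change only variables of $W$, so the other equations remain satisfied. There are three cases.

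\begin{enumerate}
\item \emph{Some variable $Y$ occurs in $W$ with opposite signs.} Write $W=YUY^{-1}V$. Choose $p\in N\setminus\{1\}$ commuting with $\sigma(U)$: a power of $\sigma(U)$ if $\sigma(U)\neq1$, and any element otherwise. Changing only the value of $Y$, to $\sigma(Y)p^n$, gives the required solutions with $Z=Y$.
\end{enumerate}

In the remaining cases we may assume that all occurrences of variables in $W$ are positive.

\begin{enumerate}\setcounter{enumi}{1}
\item \emph{The equation $W$ contains a variable other than $X$.} After a cyclic permutation, $W=XuYUXV$ with $u\in G$ and a variable $Y\neq X$, whose second occurrence lies in $U$ or $V$. The invertible substitution $X\mapsto XY^{-1}u^{-1}$ turns $W$ into $XUXY^{-1}u^{-1}V$, where $Y$ occurs with opposite signs. It induces a bijection between solutions that preserves congruence and the value of $Y$. So case~(1) applies, with $Z=Y$.

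\item \emph{The only variable of $W$ is $X$.} Write $W=XuXv$ with $u,v\in G$. This equation says that $(Xu)^2=v^{-1}u$. Put $k=\sigma(X)^{-1}\tau(X)\neq1$ and $x=\sigma(X)u$. Then $x$ and $\tau(X)u=x(u^{-1}ku)$ are both square roots of $v^{-1}u$. By Lemma~\ref{lem:klein}, so is $x(u^{-1}ku)^n=\sigma(X)k^nu$ for every $n$. Take $Z=X$, and let $p$ be a power of $k$ in $N\setminus\{1\}$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The group $G$ is torsion free, so Theorem~\ref{thm:line} applies to two solutions $\sigma\ne\tau$ of $\cS$ and the subgroup $N$ of the constraints. The $\sigma_n$ satisfy the constraints because $\sigma$ does. Thus the values of $Z$ include $\sigma(Z)p^*$, and $\exp(\nf(\sigma(Z)p^*))=\infty$ by admissibility.
\end{proof}

In particular, the set of all values taken by variables in solutions is infinite if and only if its normal forms have infinite exponent, which is the formulation in \cite[Sec.~6]{DNT}. Corollary~\ref{cor:C} follows from Theorems~\ref{thm:adm} and~\ref{thm:B}.

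\section{Applications}

\subsection{Right-Angled Artin Groups}

Let each $G_i=\langle t_i\rangle$ be infinite cyclic, with $\Gamma_i=\{t_i,t_i^{-1}\}$ and freely reduced words as normal forms. These triples lie in $\cG$, and $\G$ is a right-angled Artin group.

\begin{cor}
For every linear order on $\Gamma$, the short-lex normal form $\nf_{\mathrm{slex}}$ of a finitely generated right-angled Artin group $\G$ satisfies $[\G,\pi,\nf_{\mathrm{slex}}]\in\cG$. Hence Theorem~\ref{thm:B} applies to it.
\end{cor}

\begin{proof}
Read a shortest word over $\Gamma$ for $g$ as a word over $\Sigma$, and merge pairs until it is a reduced word $w$. No powers of opposite signs are merged, since that would give a shorter word over $\Gamma$. So the shortest words for $g$ are exactly the words equivalent to $\varphi(w)$, and $\nf_{\mathrm{slex}}(g)=\nflex(\varphi(w))$. By Lemma~\ref{lem:same} this normal form is an instance of~\eqref{eq:nf}, and Theorem~\ref{thm:A} applies.
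\end{proof}

\subsection{Groups with Infinitely Many Square Roots}

The Klein bottle group $\langle a,t\mid tat^{-1}=a^{-1}\rangle$ belongs to no triple in $\cG$, since $(ta^n)^2=t^2$ for all $n$. But it is torsion free, and its normal form $a^kt^l$ is admissible, because the exponent of such a word is at least half its length. So Corollary~\ref{cor:C} covers graph products with this group among the factors.

More generally, \cite[Sec.~7]{DNT} provides admissible normal forms for all Baumslag--Solitar groups, all strongly polycyclic groups, and all torsion-free hyperbolic groups. With these normal forms, Corollary~\ref{cor:C} holds for every graph product of finitely many such groups, without the restrictions that square roots impose there on the first two classes.

\end{document}
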